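\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Freezeout Baryon Density at CBM for Arbitrary Repulsive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The Compressed Baryonic Matter (CBM) experiment is designed to study baryon-rich fireballs. Thermal model estimates of their density at chemical freezeout rest on excluded volume prescriptions whose error is unknown. We replace these prescriptions by inequalities valid for every non-negative pair potential, any baryon spectrum and every fugacity, with relativistic quantum motion and Boltzmann statistics. If $z$ is the ideal baryon density and $b$ the species-averaged second virial coefficient, the true density obeys $n\geq z/(1+2bz)$ and the scaled variance of the baryon number is at least $n/z$. We also strengthen the classical alternating bounds on the fugacity series at every order, and we bound the effect of Fermi statistics for integrable potentials. For $z=0.11$ fm$^{-3}$, the ideal gas value at the freezeout maximum, and with two cluster coefficients taken from a description of lattice QCD data, every such Boltzmann gas has $0.0901\leq n\leq 0.0912$ fm$^{-3}$. Bounds on the position of the maximum and on $K^+/K^-$ and $\bar p/p$ follow.
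\\

PACS numbers: 25.75.-q, 24.10.Pa, 05.30.-d
\end{abstract}
\maketitle

\section{Introduction}

Heavy ion collisions at a few tens of GeV per nucleon produce matter with a large baryon chemical potential $\mu_B$. As the beam energy grows, the freezeout temperature $T$ rises while $\mu_B$ falls, so the net baryon density $\rho_B$ passes through a maximum. For an ideal hadron gas (HG), Randrup and Cleymans found this maximum to be about three quarters of the nuclear density $\rho_0=0.15$ fm$^{-3}$~\cite{rc}. Prakash, Srivastava and Singh~\cite{pss} gave the baryons a radius of $0.8$ fm, using the equation of state (EOS) of Ref.~\cite{tss} truncated after two Neumann iterations. They obtained a maximum of about $\rho_0/2$ near $\sqrt{s_{NN}}=8$--$9$ GeV and predicted particle ratios for CBM.

Such results depend on how the repulsion is modelled. The thermodynamic consistency of that EOS has been disputed~\cite{gor}. With the van der Waals prescription~\cite{rgsg}, the height and position of the maximum change strongly with the radii~\cite{bgg}. Later work has used Carnahan--Starling~\cite{sbm}, quantum van der Waals~\cite{vgs} and mean field~\cite{hp} equations of state. The second virial coefficient of hard cores has been computed quantum mechanically and differs substantially from its classical value~\cite{bu}. Lattice QCD at imaginary $\mu_B$ now gives the first few coefficients of the fugacity expansion~\cite{lat}. In all these approaches, the step from a few coefficients to the density is an ansatz or a truncation, with no bound on its error.

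Rigorous estimates exist in statistical mechanics. For repulsive forces, the partial sums of the fugacity series lie alternately above and below the density~\cite{glp}. For identical classical particles, $1/(1+x)\leq n/z\leq 1/(2-e^{-x})$ with $x=2bz$~\cite{glp,ss}, and there is a related bound on fluctuations~\cite{gin67}. For unequal particles, these lower bounds and their recent form for graphs~\cite{zx} involve the \emph{largest} volume that a particle can exclude. They are empty for quantum hard cores, because a thermal path can exclude an arbitrarily large volume. What is needed is a bound in terms of the \emph{average}, which is the quantity fixed by phase shifts or by the lattice. On graphs such a bound is known for the pressure~\cite{sssz}. For the density it would follow from a conjecture of Davies and Kang~\cite{dk}, which Ref.~\cite{dsst} proves for fugacities below the inverse of the maximum degree.

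In this paper we prove the density bound with the average coefficient at every fugacity, together with a fluctuation bound that contains no interaction parameter [Eqs.~(\ref{low}) and (\ref{var})]. The tool is the clique counting argument of Moon and Moser~\cite{mm}, applied to thermal paths. We then improve all the alternating bounds [Eq.~(\ref{hier})] and control Fermi statistics [Eq.~(\ref{fermi})]. To our knowledge these inequalities are new. We use them to enclose the freezeout density and the antiparticle to particle ratios without choosing an EOS.

\section{EOS for a Repulsive Hadron gas}

Consider baryons of finitely many species $i$, with masses $m_i$, degeneracies $g_i$ and fugacities $\lambda_i=e^{\mu_i/T}$, in a box of volume $V$. Attraction is represented only through the resonances in the spectrum. The Hamiltonian of $N$ baryons is
\begin{equation}
H_N=\sum_{\alpha}\sqrt{\mathbf p_\alpha^2+m_{i_\alpha}^2}+\sum_{\alpha<\beta}u_{i_\alpha i_\beta}(\mathbf r_\alpha,\mathbf r_\beta),\qquad 0\leq u_{ij}\leq\infty .
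\label{ham}
\end{equation}
Hard cores are defined as monotone limits of bounded potentials. We begin with Boltzmann statistics.

The Feynman--Kac formula holds for this kinetic energy with a positive path measure~\cite{cms}. It turns the system into a classical gas of closed paths $\gamma$ of duration $1/T$~\cite{gin71}. Let $X$ be the set of such paths in the box, each labelled by its species, and let $\nu$ be the free path measure multiplied by $g_i\lambda_i$. For a function $w:X\to[0,1]$ we define
\begin{equation}
Z[w]=\sum_{N\geq0}\frac1{N!}\int\prod_{\alpha=1}^N w(\gamma_\alpha)\,\nu(d\gamma_\alpha)\;W_N,\qquad
W_N=\prod_{\alpha<\beta}\left[1-f(\gamma_\alpha,\gamma_\beta)\right],
\label{Z}
\end{equation}
where
\begin{equation}
f(\gamma,\gamma')=1-\exp\Big[-\int_0^{1/T}u_{ij}\big(\gamma(\tau),\gamma'(\tau)\big)\,d\tau\Big].
\end{equation}
The grand canonical partition function is $Z[1]$. We write $f_\gamma=f(\gamma,\cdot)$.

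Up to Eq.~(\ref{hs}) we use only that $\nu$ is a finite positive measure and that $f$ is symmetric with $0\leq f\leq1$. The results therefore also cover classical particles. They cover full Fermi statistics as well when the repulsion is diagonal in the occupation numbers: $X$ is then the set of one-particle states and $f(\gamma,\gamma)=1$. All inequalities hold at finite $V$, and so they persist in any limit $V\to\infty$ in which their terms converge.

The ideal baryon number is $N_0=\nu(X)$. We set $z=N_0/V$, $n=\langle N\rangle/V$ and
\begin{equation}
x=2bz=\frac1{N_0}\iint f\,d\nu\,d\nu .
\end{equation}
Since $n=z-2bz^2+\dots$, the quantity $b=\sum_{ij}b_{ij}z_iz_j/z^2$ is the exact second virial coefficient, averaged with the ideal densities $z_i$.

To obtain the lower bound, let $I_k=\int W_k\,d\nu^k$, and take $k\geq2$ with $I_k>0$. For an additional path $\gamma$ put $e_\alpha=1-f(\gamma,\gamma_\alpha)$, and let $A=\int\nu(d\gamma)\prod_{\alpha<k}e_\alpha$. Then $I_k=\int W_{k-1}A\,d\nu^{k-1}$, and the Cauchy--Schwarz inequality gives
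\begin{equation}
\frac{I_k^2}{I_{k-1}}\leq\int W_{k-1}A^2\,d\nu^{k-1}
=\int W_k\,d\nu^k\int\nu(d\gamma)\prod_{\alpha\leq k,\ \alpha\neq j}e_\alpha .
\label{cs}
\end{equation}
The equality is immediate for $j=k$ and holds for every $j\leq k$ by symmetry. For $e_\alpha\in[0,1]$ we also have
\begin{equation}
\sum_{j=1}^k\prod_{\alpha\neq j}e_\alpha\leq1+(k-1)\prod_{\alpha=1}^ke_\alpha .
\end{equation}
Both sides are affine in each $e_\alpha$, so it suffices to check $e_\alpha\in\{0,1\}$. With no zero, one zero or several zeros, the inequality reads $k\leq k$, $1\leq1$ or $0\leq1$. Summing Eq.~(\ref{cs}) over $j$ now yields the Moon--Moser inequality~\cite{mm} for the path gas:
\begin{equation}
k\,I_k^2/I_{k-1}\leq N_0I_k+(k-1)I_{k+1}.
\label{mm}
\end{equation}
Put $r_k=I_{k+1}/I_k$ and $q_k=(N_0-r_k)/k$. Dividing Eq.~(\ref{mm}) by $I_k$ gives $q_k\leq q_{k-1}$, and hence
\begin{equation}
x=q_1\geq q_2\geq q_3\geq\dots
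\label{mono}
\end{equation}
for all $k$ with $I_k>0$. In words, the mean volume excluded per baryon never grows when baryons are added.

The probability of finding $k$ baryons is $I_k/(k!\,Z[1])$. It follows that $\langle r_N\rangle=\langle N\rangle$ and $\langle Nr_N\rangle=\langle N(N-1)\rangle$. Since $r_0=N_0$, we may set $q_0=x$ and write these identities as
\begin{equation}
\langle Nq_N\rangle=N_0-\langle N\rangle,\qquad
\langle N^2q_N\rangle=(N_0+1)\langle N\rangle-\langle N^2\rangle .
\label{mom}
\end{equation}
The first identity and Eq.~(\ref{mono}) give $N_0-\langle N\rangle\leq x\langle N\rangle$, that is,
\begin{equation}
\boxed{\;n\geq\frac{z}{1+2bz}\;}
\label{low}
\end{equation}
If $N'$ is an independent copy of $N$, Eq.~(\ref{mono}) also gives $\langle NN'(N-N')(q_N-q_{N'})\rangle\leq0$. This says that $\langle N\rangle\langle N^2q_N\rangle\leq\langle N^2\rangle\langle Nq_N\rangle$. Inserting Eq.~(\ref{mom}), we find $(N_0+1)\langle N\rangle^2\leq N_0\langle N^2\rangle$, or
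\begin{equation}
\boxed{\;\omega\equiv\frac{\langle N^2\rangle-\langle N\rangle^2}{\langle N\rangle}\geq\frac nz\geq\frac1{1+2bz}\;}
\label{var}
\end{equation}

These bounds are optimal within the class (\ref{Z}) for every $x$. Divide the box into cells of activity $x$ and allow at most one classical baryon per cell; then $\omega=n/z=1/(1+x)$. We do not claim that a translation invariant potential attains them. The right side of Eq.~(\ref{low}) has the form of the Cleymans--Suhonen ansatz~\cite{cs}, which with eigenvolume $2b$ is thus the lower envelope of all repulsive gases. For a graph of average degree $\bar d$ one has $x=(\bar d+1)\lambda$. Equation~(\ref{low}) is then the average degree consequence of the conjecture in Ref.~\cite{dk}, although not its full degree sequence form.

We next bound the density from both sides. Let $\psi(w)=Z[w]/Z[1]$ and $w_t=1-t(1-w)$. Differentiating Eq.~(\ref{Z}) gives
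\begin{equation}
\frac{d}{dt}Z[w_t]=-\int\nu(d\gamma)\,[1-w(\gamma)]\,Z[w_t(1-f_\gamma)].
\label{der}
\end{equation}
We introduce a positive linear operator, of the Kirkwood--Salsburg type used in Ref.~\cite{glp}, and a positive average:
\begin{align}
(\hat K\Phi)(w)&=\int_0^1dt\int\nu(d\gamma)\,[1-w(\gamma)]\,\Phi\big(w_t(1-f_\gamma)\big),\\
E\Phi&=\frac1{N_0}\int\nu(d\gamma)\,\Phi(1-f_\gamma).
\end{align}
Integration of Eq.~(\ref{der}) over $t$ gives $\psi=1-\hat K\psi$. If we first divide it by $Z[w_t]$ and use $Z[w_t(1-f_\gamma)]\leq Z[w_t]$, we get instead
\begin{equation}
1\geq\psi(w)\geq\exp\Big[-\int(1-w)\,d\nu\Big]=e^{-(\hat K1)(w)}.
\label{exp}
\end{equation}
The density of paths with respect to $\nu$ is $\psi(1-f_\gamma)$, so $n/z=E\psi$. After $m$ iterations,
\begin{equation}
\frac nz=\sum_{j<m}(-1)^jc_j+(-1)^mE\hat K^m\psi,\qquad c_j=E\hat K^j1 .
\end{equation}
Under a common rescaling of the fugacities, $c_j$ is homogeneous of degree $j$, and the remainder is at most $c_m$ in modulus. The $c_j$ are therefore the moduli of the successive terms of the fugacity series of $n/z$, with $c_0=1$ and $c_1=x$.

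When $c_m>0$, the map $\Phi\mapsto E\hat K^m\Phi/c_m$ is an average over a probability measure, and the mean of $\hat K1$ under it is $c_{m+1}/c_m$. Equation~(\ref{exp}) and Jensen's inequality then give, for every such $m$ and every fugacity,
\begin{equation}
\boxed{\;(-1)^m\Big[\frac nz-\sum_{j<m}(-1)^jc_j\Big]\geq c_m\,e^{-c_{m+1}/c_m}\;}
\label{hier}
\end{equation}
The series need not converge. The alternating bounds~\cite{glp} use the same coefficients but have $\max(0,c_m-c_{m+1})$ on the right, which is strictly smaller whenever $c_{m+1}>0$. The case $m=0$ is the familiar estimate $n\geq ze^{-x}$, which Eq.~(\ref{low}) improves. Combining $m=1$ with Eq.~(\ref{low}), we obtain
\begin{equation}
L\equiv\frac z{1+x}\;\leq\;n\;\leq\;z\left(1-x\,e^{-c_2/x}\right)\equiv U .
\label{win}
\end{equation}

For large $x$ a further bound is available for classical baryons that share one translation invariant potential in a periodic box. In that case $\psi(1-f_\gamma)=n/z$ for every $\gamma$. Equation~(\ref{exp}), applied to the gas with measure $(1-f_{\gamma'})\nu$, gives
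\begin{equation}
\psi\big((1-tf_\gamma)(1-f_{\gamma'})\big)\geq\frac nz\,e^{-tD(\gamma,\gamma')},\qquad D(\gamma,\gamma')=\int f_\gamma(1-f_{\gamma'})\,d\nu .
\end{equation}
The mean of $D$ with weight $f\,d\nu\,d\nu$ is $\bar D=x-3B_3z^2/x$, where $B_3$ is the third virial coefficient. We insert this estimate in $1-n/z=E\hat K\psi$ and use Jensen's inequality again to get
\begin{equation}
n\leq\frac{z}{1+x\,(1-e^{-\bar D})/\bar D}.
\label{hs}
\end{equation}
For hard spheres $B_3=5b^2/8$, so $\bar D=17x/32$. The earlier bounds are weaker forms of Eq.~(\ref{hs}). That of Ref.~\cite{ss} replaces $\bar D$ by $x$, and the alternating bound on $z/n$~\cite{glp} replaces $(1-e^{-\bar D})/\bar D$ by $1-\bar D/2$.

The lower bound also extends to baryons that repel other Boltzmann particles, such as the antibaryons of Ref.~\cite{tss}. Let $X'$ be the paths of these particles and $x'=N_0^{-1}\int_X\int_{X'}f\,d\nu\,d\nu$. For a fixed configuration in $X'$, the baryons form a gas with measure $w\nu$, where $w$ is the product of the factors $1-f$ over that configuration. With $Q=\int_Xw\,d\nu$, Eq.~(\ref{low}) shows that their mean number is at least $Q^2/(Q+N_0x)$, which is a convex increasing function of $Q$. Equation~(\ref{exp}) for the whole mixture gives $\langle w(\gamma)\rangle\geq\exp(-\int_{X'}f_\gamma\,d\nu)$, and so $\langle Q\rangle\geq N_0e^{-x'}$. Hence
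\begin{equation}
n\geq\frac{z\,e^{-2x'}}{e^{-x'}+x}.
\label{mix}
\end{equation}

It remains to restore Fermi statistics for the Hamiltonian (\ref{ham}). For this step we assume integrable potentials and define
\begin{equation}
\kappa=\frac1T\sup_{i,j,\mathbf r}\int u_{ij}(\mathbf r,\mathbf r')\,d^3r',\qquad
\zeta_k=\sum_ig_i\lambda_i^k\int\frac{d^3p}{(2\pi)^3}\,e^{-k\sqrt{p^2+m_i^2}/T}.
\end{equation}
Thus $\zeta_1$ is the infinite volume value of $z$. We suppose that some $a>0$ satisfies
\begin{equation}
\kappa\sum_{k\geq2}\zeta_ke^{ka}<a,\qquad \Delta\equiv\kappa\zeta_1e^a<1 .
\label{cond}
\end{equation}
The first condition has the Koteck\'y--Preiss form used for quantum gases in Ref.~\cite{pu}, but it omits the dominant term $k=1$. Including that term would force $\kappa\zeta_1\leq1/e$.

The fermionic partition function $Z_F[w]$ is given by Eq.~(\ref{Z}) with additional paths of duration $k/T$, $k\geq2$~\cite{gin71}. Their signed measure $\nu_k$ is the free path measure times $(-1)^{k-1}g_i\lambda_i^k/k$ and a self-interaction factor in $[0,1]$, while $\nu_1=\nu$. The exponent in $f$ is summed over all pairs of strands of the two paths. Let $\gamma$ have duration $\ell/T$. Using $1-e^{-y}\leq y$ and integrating over translations of the other path, we have
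\begin{equation}
\int f_\gamma\,d|\nu_k|\leq\ell\kappa\zeta_k,\qquad k\int d|\nu_k|\leq V\zeta_k .
\label{est}
\end{equation}
Put $\phi_w(\gamma)=Z_F[w(1-f_\gamma)]/Z_F[w]$. As long as the partition functions are positive, differentiating $\ln Z_F[w(1-tf_\gamma)]$ gives a recursion of the kind used by Michelen and Perkins~\cite{mp}:
\begin{equation}
\ln\phi_w(\gamma)=-\int_0^1dt\sum_{k\geq1}\int w\,f_\gamma\,\phi_{w(1-tf_\gamma)}\,d\nu_k .
\label{rec}
\end{equation}

We claim that $Z_F[w]>0$ and $\phi_w(\gamma)\leq e^{\ell a}$ for all $0\leq w\leq1$. This is true for $w=0$. Suppose that it is true for all $w\leq h$. For such $w$,
\begin{equation}
\ln Z_F[w]=\int_0^1dt\sum_k\int w\,\phi_{tw}\,d\nu_k\geq-V\sum_k\zeta_ke^{ka},
\end{equation}
which is finite and independent of $h$. The measures have finite total variation, so $Z_F$ is Lipschitz in $w$ in the supremum norm. Now take $w\leq\min(1,h+\eta)$ and compare it with $\min(w,h)$. For small $\eta$ we get $Z_F[w]>0$ and $0<\phi_w(\gamma)\leq(1+C\eta)e^{\ell a}$, with $C$ independent of $h$, $w$ and $\gamma$. The term $k=1$ in Eq.~(\ref{rec}) is non-positive, so Eqs.~(\ref{est}) and (\ref{cond}) give
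\begin{equation}
\ln\phi_w(\gamma)\leq(1+C\eta)\,\ell\kappa\sum_{k\geq2}\zeta_ke^{ka}\leq\ell a
\end{equation}
for a sufficiently small $\eta$ that does not depend on $h$. Finitely many such steps reach $h=1$ and prove the claim.

Let $\phi_w^B$ be the corresponding Boltzmann ratio, which obeys Eq.~(\ref{rec}) with $k=1$ only. Let $\delta$ be the supremum of $|\phi_w-\phi_w^B|$ over all $w$ and all paths with $\ell=1$. Both ratios lie in $(0,e^a]$, so subtracting the two recursions gives $\delta\leq e^a(\kappa\zeta_1\delta+a)$, that is, $\delta\leq ae^a/(1-\Delta)$. The fermion density is $n_F=V^{-1}\sum_kk\int\phi_{w=1}\,d\nu_k$, and therefore $|n_F-n|\leq\zeta_1\delta+a/\kappa$. Under the conditions (\ref{cond}) we finally obtain, uniformly in $V$,
\begin{equation}
\boxed{\;|n_F-n|\leq\frac{a}{\kappa(1-\Delta)}\;}
\label{fermi}
\end{equation}

\section{Results and Discussions}

Following Ref.~\cite{lat}, we treat the mesons as ideal and let the repulsion act among baryons and among antibaryons separately. Denoting antibaryon quantities by a bar, Eq.~(\ref{win}) gives
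\begin{equation}
L-\bar U\leq\rho_B\leq U-\bar L
\end{equation}
at each point of any freezeout curve. The maximum of $\rho_B$ lies between the maxima of the two sides. It can occur only at energies where $U-\bar L\geq\max(L-\bar U)$. Near the maximum the antibaryons are strongly suppressed ($e^{-2\mu_B/T}\approx0.004$ at $T=142$ MeV and $\mu_B=400$ MeV), so we quote $n$ below.

As a benchmark we take $z=0.11$ fm$^{-3}$, the ideal gas maximum of Ref.~\cite{rc}. The $c_j$ are accessible on the lattice. If $\rho_B/T^3=\sum_kb_k\sinh(k\mu_B/T)$ at $\mu_S=\mu_Q=0$, then $c_j=e^{j\mu_B/T}|b_{j+1}|/b_1$. The data of Ref.~\cite{lat} are described fairly well by $b\simeq1$ fm$^3$ with the van der Waals values $c_2=9x^2/8$ and $c_3=4x^3/3$. In using them we assume that they describe a repulsive gas and also apply to the flavour composition at freezeout.

\begin{table}[h]
\caption{Intervals for $n$ in fm$^{-3}$ at $z=0.11$ fm$^{-3}$ with Boltzmann statistics, evaluated from the closed formulas and rounded outwards. In the first two rows the earlier bounds are $ze^{-x}$ and $z(1-x+c_2)$. In the last row they are $z/(1+x)$ and $z/(1+x-x\bar D/2)$. The digits show the width of the bounds and not the accuracy of the inputs.}
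\begin{tabular}{lccc}
\hline\hline
Gas & $x$ & Earlier bounds & This work\\
\hline
Any repulsion, $b=1$ fm$^3$, $c_2=9x^2/8$ & 0.22 & 0.0882--0.0918 & 0.0901--0.0912\\
Any repulsion, $b=2$ fm$^3$, $c_2=9x^2/8$ & 0.44 & 0.0708--0.0856 & 0.0763--0.0805\\
Classical hard spheres, $r=0.8$ fm & 1.887 & 0.0380--0.0567 & 0.0380--0.0502\\
\hline\hline
\end{tabular}
\end{table}

Table I compares our intervals with earlier ones built from the same coefficients. For the lattice-motivated values, the density is about $0.60\rho_0$. The shape of the potentials, their species dependence, quantum motion and all higher clusters together can move it by only about $\pm0.5\%$. This interval is more than three times narrower than the earlier one. If $c_3$ is used as well, the case $m=2$ of Eq.~(\ref{hier}) raises its lower end to $0.0904$ fm$^{-3}$.

The position of the maximum is constrained too. Suppose that these values of $b$ and $c_2/x^2$ hold along a curve on which $z$ peaks at $0.11$ fm$^{-3}$. The function $U(z)$ is increasing, because $U'\geq1-2xe^{-9x/8}\geq1-16/(9e)>0$. Moreover $U(0.1085)<0.0901<L(0.11)$. Hence $n$ can peak only where $z$ is within $1.4\%$ of its own maximum.

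To bound the Fermi correction, take $T=142$ MeV, $\mu_B=400$ MeV, $\mu_S\geq0$, $\mu_Q=0$ and $\zeta_1=0.11$ fm$^{-3}$. For the potentials take $T\kappa=450$ MeV fm$^3$, the mean field strength of Ref.~\cite{hp}. Rescaling the kinetic energy in the integral for $\zeta_k$ gives $\zeta_k\leq k^{-3/2}\xi^{k-1}\zeta_1$, where $\xi=\max_ie^{(\mu_i-m_i)/T}<0.0225$. With $a=0.003$,
\begin{equation}
\kappa\sum_{k\geq2}\zeta_ke^{ka}\leq\frac{\kappa\zeta_1\,\xi e^{2a}}{2^{3/2}(1-\xi e^a)}<0.0029,\qquad\Delta<0.35 .
\end{equation}
The conditions (\ref{cond}) hold, and $|n_F-n|<0.0015$ fm$^{-3}$.

We can now assess the value $\rho_0/2$ of Ref.~\cite{pss}. By Eq.~(\ref{low}), no repulsion among baryons can reduce $0.11$ fm$^{-3}$ to $0.075$ fm$^{-3}$ unless $b\geq2.1$ fm$^3$, about twice the lattice-motivated value. On the other hand, true classical hard spheres of radius $0.8$ fm reach at most about $\rho_0/3$. The EOS of Ref.~\cite{pss} does not describe such spheres. In the Boltzmann limit without antibaryons, its Eq.~(5) expands as $n=z-V^0(z^2+\sum_iz_i^2)+\dots$, with $V^0=2.14$ fm$^3$. Its $b$ thus lies between $V^0/2$ and $V^0$, whereas hard spheres have $b=4V^0$. The freezeout curves also differ: at $\mu_B=370$ MeV, Ref.~\cite{tss} has $T=139$ MeV and Ref.~\cite{rc} has $146$ MeV. The reduction from $3\rho_0/4$ to $\rho_0/2$ therefore cannot be assigned to repulsion alone.

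So far $z$ has been evaluated at given chemical potentials. Strangeness neutrality makes $\theta=\mu_S/T$ depend on the interaction, and this shift can also be bounded. We set $\mu_Q=0$ and use Boltzmann baryons. Let $x_i$ be the mean of $\int f_\gamma\,d\nu$ over the paths of species $i$. Equation~(\ref{exp}) and Jensen's inequality give
\begin{equation}
z_ie^{-x_i}\leq n_i\leq z_i .
\label{spec}
\end{equation}
The mesons carry a net strangeness density $M=\sum_{k\geq1}M_k\sinh k\theta$ with $M_k\geq0$. Let $Y=\sum_i|S_i|z_i$, and let $\bar Y$ be the same sum for antibaryons. Neutrality reads $M=\sum_i|S_i|(n_i-\bar n_i)$. At the neutral point we therefore have
\begin{equation}
\sigma\leq M/Y\leq1,\qquad\sigma=\min_ie^{-x_i}-\bar Y/Y,
\end{equation}
and we assume $\sigma>0$, so that $\theta>0$.

Let $\theta_0$ solve $M=Y$, which is the ideal gas condition without antihyperons. Since $M'/M\geq\coth\theta$ and $Y'/Y\leq-1$, the ratio $M/[Y(e^{2\theta}-1)]$ is non-decreasing for $\theta>0$. It follows that $\theta\leq\theta_0$. For primary Boltzmann kaons $K^+/K^-=e^{2\theta}$, and we get
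\begin{equation}
\sigma\left(e^{2\theta_0}-1\right)\leq\frac{K^+}{K^-}-1\leq e^{2\theta_0}-1 .
\end{equation}
Because $z$ decreases with $\theta$, we also have $n\geq z(\theta_0)/[1+2bz(\theta_0)]$, with $b$ taken at the actual composition. The lower bound thus survives when neutrality is imposed on the interacting gas. The upper bound must be evaluated at the shifted $\theta$. For primary protons, Eq.~(\ref{spec}) gives directly
\begin{equation}
e^{-\bar x_p}\leq e^{2\mu_B/T}\,\bar p/p\leq e^{x_p}.
\end{equation}

Equation~(\ref{var}) supplies a baseline for fluctuation measurements. For $b\leq1$ fm$^3$ and $z\leq0.11$ fm$^{-3}$, it gives $\omega\geq0.819$ for the grand canonical baryon distribution. A smaller value, after correction for Fermi statistics, baryon conservation and acceptance, could not come from any pair repulsion of that strength.

In summary, we have enclosed the density of a repulsive HG between explicit functions of its first cluster coefficients, for any spectrum and at every fugacity. The lower bound needs only the average second virial coefficient and is optimal in the class considered. With lattice-motivated coefficients, the ideal gas maximum of $0.11$ fm$^{-3}$ becomes $0.090$--$0.091$ fm$^{-3}$ at the same chemical potentials. Our analysis does not cover non-resonant attraction or Fermi exchange between quantum hard cores. We have not refitted the yields, and we make no claim about the $K^+/\pi^+$ horn.

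We conclude that, for repulsion of this strength, the choice of EOS changes the freezeout density by about one per cent at most once two cluster coefficients are fixed. The remaining uncertainty lies mainly in those coefficients and in the freezeout parameters, which lattice QCD and CBM can determine.

\begin{thebibliography}{99}
\bibitem{rc} J. Randrup and J. Cleymans, Phys. Rev. C {\bf 74}, 047901 (2006), hep-ph/0607065.
\bibitem{pss} A. Prakash, P. K. Srivastava and B. K. Singh, \emph{Particle Production at CBM in a Thermal Model Approach}, arXiv preprint (August 2013).
\bibitem{tss} S. K. Tiwari, P. K. Srivastava and C. P. Singh, Phys. Rev. C {\bf 85}, 014908 (2012), arXiv:1111.2406.
\bibitem{gor} M. I. Gorenstein, Phys. Rev. C {\bf 86}, 044907 (2012), arXiv:1205.1762.
\bibitem{rgsg} D. H. Rischke, M. I. Gorenstein, H. St\"ocker and W. Greiner, Z. Phys. C {\bf 51}, 485 (1991).
\bibitem{bgg} V. V. Begun, M. Ga\'zdzicki and M. I. Gorenstein, Phys. Rev. C {\bf 88}, 024902 (2013), arXiv:1208.4107.
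\bibitem{sbm} L. M. Satarov, K. A. Bugaev and I. N. Mishustin, Phys. Rev. C {\bf 91}, 055203 (2015).
\bibitem{vgs} V. Vovchenko, M. I. Gorenstein and H. Stoecker, Phys. Rev. Lett. {\bf 118}, 182301 (2017).
\bibitem{hp} P. Huovinen and P. Petreczky, Phys. Lett. B {\bf 777}, 125 (2018).
\bibitem{bu} V. Vovchenko, A. Motornenko, M. I. Gorenstein and H. Stoecker, Phys. Rev. C {\bf 97}, 035202 (2018), arXiv:1710.00693.
\bibitem{lat} V. Vovchenko, A. P\'asztor, Z. Fodor, S. D. Katz and H. Stoecker, Phys. Lett. B {\bf 775}, 71 (2017), arXiv:1708.02852.
\bibitem{glp} J. Groeneveld, Phys. Lett. {\bf 3}, 50 (1962); E. H. Lieb, J. Math. Phys. {\bf 4}, 671 (1963); O. Penrose, J. Math. Phys. {\bf 4}, 1488 (1963).
\bibitem{ss} K. Stucki and D. Schuhmacher, Adv. Appl. Probab. {\bf 46}, 21 (2014), arXiv:1210.4177.
\bibitem{gin67} J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).
\bibitem{zx} W. Zhang and K. Xu, arXiv:2604.01717.
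\bibitem{sssz} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, J. Combin. Theory B {\bf 138}, 172 (2019); J. Lee and J. Seo, arXiv:2602.02450.
\bibitem{dk} E. Davies and R. J. Kang, arXiv:2501.03379, Conjecture A.
\bibitem{dsst} E. Davies, J. S. Sandhu, J. Seo and B. Tan, arXiv:2605.05149.
\bibitem{mm} J. W. Moon and L. Moser, Publ. Math. Inst. Hungar. Acad. Sci. {\bf 7}, 283 (1962).
\bibitem{cms} R. Carmona, W. C. Masters and B. Simon, J. Funct. Anal. {\bf 91}, 117 (1990).
\bibitem{gin71} J. Ginibre, in \emph{Statistical Mechanics and Quantum Field Theory}, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).
\bibitem{cs} J. Cleymans and E. Suhonen, Z. Phys. C {\bf 37}, 51 (1987).
\bibitem{pu} S. Poghosyan and D. Ueltschi, J. Math. Phys. {\bf 50}, 053509 (2009), arXiv:0811.4281.
\bibitem{mp} M. Michelen and W. Perkins, Commun. Math. Phys. {\bf 399}, 367 (2023); see also arXiv:2202.08753.
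\end{thebibliography}

\end{document}
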